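\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}

\begin{document}

\title{Grothendieck rings of algebraic supergroups\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Grothendieck ring of a connected algebraic supergroup is the intersection of the Grothendieck rings of its Levi subgroups of rank one. We deduce a closed description of this ring for every quasireductive supergroup in characteristic different from $2$. For the periplectic supergroup $P(n)$ in any characteristic $p$, the supercharacters span the symmetric Laurent polynomials whose value at $x_1=x_2^{-1}=t$ involves $t$ only through $t^p$.
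\end{abstract}

\maketitle

\section{Introduction}

Taking characters identifies the Grothendieck ring of a connected reductive group with $\Z[X]^W$, where $X$ is the character lattice of a maximal torus and $W$ is the Weyl group. This holds in every characteristic. Since $W$ is generated by reflections, the ring is determined by the subgroups of semisimple rank one.

For supergroups the odd roots impose further conditions. Let $K(G)$ be the Grothendieck ring of finite-dimensional $G$-modules and $\pi\in K(G)$ the class of the odd trivial module. Put
\[
K_+(G)=K(G)/(\pi-1),\qquad J(G)=K(G)/(\pi+1).
\]
Characters are defined on the first ring and supercharacters on the second.

Over $\mathbb C$, Sergeev and Veselov \cite{SV} determined $J$ for the basic classical Lie superalgebras. Im, Reif and Serganova \cite{IRS} proved that $J(P(n))$ consists of the symmetric Laurent polynomials that lose their dependence on $t$ under $x_1=x_2^{-1}=t$. Reif \cite{Re} found $K_+$ for the queer superalgebras, and Gorelik, Serganova and Sherman \cite{GSS} found $J\otimes\mathbb Q$ for $\mathfrak q(n)$. The closest work to ours is by Gorelik \cite{Go}. She attaches a candidate for the character ring to any complex quasireductive Lie superalgebra and gives a new proof that it is correct in the Kac--Moody and queer cases. She deduces the periplectic case from \cite{IRS}, and notes that the candidate is too large for $\mathfrak{psl}(2|2)$.

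These descriptions concern particular families in characteristic zero. We remove both restrictions. Let $k$ be an algebraically closed field of characteristic $p\ge0$. We begin with the periplectic case.

\begin{mainthm}\label{thm:P}
For $n\geq 2$ and every $p\geq0$, the ring $J(P(n))$ is isomorphic to
\[
J_{n,p}:=\bigl\{f\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}:\
f|_{x_1=x_2^{-1}=t}\in\Z[t^{\pm p},x_3^{\pm1},\dots,x_n^{\pm1}]\bigr\}.
\]
\end{mainthm}

For $p=0$ this is the main theorem of \cite{IRS}. For $p>0$ the ring is strictly larger, since it contains $x_1^p+\dots+x_n^p$. The evaluation map, on which the induction in \cite{IRS} rests, then no longer eliminates $t$.

We derive Theorem~\ref{thm:P} from a general statement. All our supergroups are connected, affine and algebraic, with smooth even subgroup $G_\ev$. Let $T\subset G_\ev$ be a torus, $X$ its character lattice and $H$ its centralizer in $G$. A \emph{root} is a nonzero weight of $T$ in the Lie superalgebra of $G$. For a line $\ell\subset X\otimes\mathbb R$ containing a root, let $G_\ell\supset H$ be the Levi subgroup whose roots are those on $\ell$.

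\begin{mainthm}\label{thm:general}
For every $G$, $T$ and $p$, restriction embeds $K(G)$ and all $K(G_\ell)$ in $K(H)$, and
\[
K(G)=\bigcap_\ell K(G_\ell).
\]
The same holds for $K_+$ and for $J$.
\end{mainthm}

Now let $G$ be \emph{quasireductive}, that is, $G_\ev$ is reductive, and let $T$ be maximal. Write $V=\bigoplus_{\beta\in X}V_\beta$ for the odd part of the Lie superalgebra. For $\beta,\lambda\in X$ let $r_\beta(\lambda)$ be the rank of the pairing
\[
V_\beta\times V_{-\beta}\to k,\qquad (x,y)\mapsto\lambda([x,y]).
\]
Call a root $\beta$ \emph{isotropic} if $V_\beta\neq0$ and $[V_\beta,V_\beta]=0$. Let $I_\ell$ be the set of isotropic roots on $\ell$, and put $I'_\ell=\{\beta\in I_\ell:[V_\beta,V_0]=0\}$. Fix a half-line $\ell^+\subset\ell$, and let $I$ be $I_\ell$ or $I'_\ell$. An element $f$ with weight components $f_\mu$ is \emph{$I$-divisible} if, for every $\lambda\in X$,
\[
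\sum_{\mu\in\lambda+\Z I}f_\mu\quad\text{is divisible by}\quad
\prod_{\beta\in I\cap\ell^+}(1+\pi e^{-\beta})^{r_\beta(\lambda)}.
\]
Here $\pi$ is read as $1$ for characters and as $-1$ for supercharacters.

\begin{mainthm}\label{thm:qr}
Let $G$ be quasireductive and $p\neq2$.
\begin{enumerate}
\item The character identifies $K_+(G)$ with the ring of $f\in\Z[X]^W$ that are $I_\ell$-divisible for all $\ell$ and in which the coefficient of each $e^\lambda$ is a multiple of $2^{\lceil r_0(\lambda)/2\rceil}$.
\item If $V_0=0$, the supercharacter identifies $J(G)$ with the ring of $f\in\Z[X]^W$ that are $I_\ell$-divisible for all $\ell$.
\item The ring $K(G)$ consists of the $f\in K(H)^W$ such that, for all $\ell$, the element $f$ is $I'_\ell$-divisible in $K(H)$ and $\ch f$ is $I_\ell$-divisible in $\Z[X]$.
\end{enumerate}
\end{mainthm}

For $p=0$ this recovers the earlier descriptions, for the modules that integrate to the supergroup. For $p>0$ it appears to be new already for $GL(m|n)$. The analogous condition on polynomials with coefficients in $k$ was studied in \cite{GMZ}. We do not prove Theorem~\ref{thm:qr} for $p=2$, and we do not treat disconnected supergroups.

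To prove Theorem~\ref{thm:general}, we expand an element of $K(H)$ as an infinite series of simple highest weight modules. If the element lies in $K(G_\ell)$, the series does not change when the Borel subgroup is moved across the wall $\ell^\perp$. A series that is valid for two opposite Borel subgroups is a finite sum of finite-dimensional modules. Changing the Borel subgroup through rank one subalgebras is the idea behind odd reflections, see \cite{PS}. The statement itself is analogous to the Chang--Skjelbred lemma in equivariant cohomology \cite{CS}. Theorem~\ref{thm:qr} then follows from a computation in rank one. This uses the structure of supergroups with even part $SL_2$, which is due to Meyer \cite{Me} for $p\ne2,3$ and to Zubkov \cite{Zu} for $p\neq2$. We include a proof of the version that we need.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes our conventions on supergroups and their modules. Theorem~\ref{thm:general} is proved in Section~\ref{sec:wall}. Section~\ref{sec:rankone} treats quasireductive supergroups of rank one. In Section~\ref{sec:rings} we prove Theorems~\ref{thm:P} and~\ref{thm:qr} and write out the answer for the other classical series.

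\section{Supergroups and their representations}\label{sec:prelim}

When $p=0$, ``divisible by $p$'' means ``equal to zero''. We use the same letter for a character of a torus and for its differential.

\subsection{Harish-Chandra pairs}
A supergroup $G=(G_\ev,V)$ consists of a smooth connected affine algebraic group $G_\ev$ with Lie algebra $\fg_{\bar0}$, a finite-dimensional $G_\ev$-module $V$, and an equivariant quadratic map $V\to\fg_{\bar0}$, $x\mapsto x^{[2]}$, such that $x^{[2]}x=0$. Put $[x,y]=(x+y)^{[2]}-x^{[2]}-y^{[2]}$ and $\fg=\fg_{\bar0}\oplus V$. Polarization gives
\begin{equation}\label{eq:jacobi}
x^{[2]}z+[x,z]x=0,\qquad [x,y]z+[y,z]x+[z,x]y=0 .
\end{equation}
A \emph{$G$-module} is a finite-dimensional superspace with an even action of $G_\ev$ and an odd, linear, equivariant action of $V$, in which the square of $x$ acts as $x^{[2]}$. Morphisms are even, and $\Pi$ is the parity change. This agrees with the language of supergroup schemes, see \cite{Ma} for $p\ne2$ and \cite{Ga,MS2} in general.

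Let $D=\Dist(G_\ev)$, and let $U=U(G)$ be the quotient of the smash product of $D$ with the tensor algebra of $V$ by the relations $x^2=x^{[2]}$. Then $U=D\otimes_{U(\fg_{\bar0})}U(\fg)$. By the PBW theorem \cite[Cor.~A.6]{MS1}, the increasing monomials in a basis of $V$ form a basis of $U$ over $D$. Since $G_\ev$ is connected, $G$-modules form a full subcategory of $U$-modules that is closed under subquotients \cite[I.7.15--7.16]{Ja}.

If $G'=(G_\ev,V')$ with $V'\subset V$, and $M$ is a $G'$-module, then the induced module $U\otimes_{U(G')}M$ is a $G$-module with character $\ch\Lambda(V/V')\cdot\ch M$.

\subsection{Levi subgroups}
Fix a torus $T\subset G_\ev$. The centralizer of a subtorus $S\subset T$ is the supergroup $(C_{G_\ev}(S),V^S)$. For $S=T$ this is $H$. For the codimension one subtorus on which the characters in $\ell$ are trivial, it is $G_\ell$.

Let $\xi$ be a cocharacter of $T$ and $G_\xi$ the centralizer of its image. We call $\xi(\mu)$ the \emph{level} of a weight $\mu$, and call $\xi$ \emph{regular} if no root has level zero. Centralizers of tori are smooth and connected. Hence $G_\xi=H$ if $\xi$ is regular, and $G_\xi=G_\ell$ if the roots of level zero span the line $\ell$.

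Let $N^\pm\subset G_\ev$ be the subgroups contracted to the identity by $\xi^{\pm1}$. By \cite[Prop.~2.1.8]{CGP} they are smooth, their Lie algebras are the parts of $\fg_{\bar0}$ of positive and negative level, and multiplication $N^-\times (G_\xi)_\ev\times N^+\to G_\ev$ is an open immersion. Thus $D=D^-\otimes D^0\otimes D^+$, where the factors are the distribution algebras of these three groups. The algebra $k[N^\pm]$ is graded by $\xi$, with finite-dimensional pieces, and $D^\pm$ is its graded dual.

Write $V=V^-\oplus V^0\oplus V^+$ according to the sign of the level. Put $U^\pm=U(N^\pm,V^\pm)$ and $U^0=U(G_\xi)$. Then
\begin{equation}\label{eq:triangular}
U=U^-\otimes U^0\otimes U^+ .
\end{equation}
Indeed, it suffices to check this in $\operatorname{gr}U=\Lambda V\rtimes D$. There one moves $D^0$ past the $D^0$-stable algebra $\Lambda V^+$, and then $D^-$ past $\Lambda V$. In the same way, $U^{\geq0}=U^0U^+$ is the algebra of the parabolic subgroup defined by $\xi$. It is nonnegatively graded, with $U^0$ in level zero. The levels of $U^-$ are finite-dimensional, its level zero is $k$, and its weights are sums of roots of negative level.

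\subsection{Admissible modules}
The adjoint action of $T$ grades $U$ by $X$. An $X$-graded $U$-supermodule is \emph{$\xi$-admissible} if its levels are bounded above and each level, with its grading and its action of $U^0$, comes from a $G_\xi$-module. In particular each level is finite-dimensional. Every $G$-module is $\xi$-admissible, and so is every graded subquotient of a $\xi$-admissible module.

\begin{lemma}\label{lem:integrate}
If $\xi$ is regular, a finite-dimensional $\xi$-admissible module $M$ is a $G$-module.
\end{lemma}

\begin{proof}
We follow the argument of \cite[II.1.20]{Ja}. The group $H_\ev$ acts on $M$ by assumption. Elements of $D^\pm$ whose level is large in absolute value act by zero, so the action of $D^\pm$ comes from an action of $N^\pm$. The product of the three actions is a morphism $\rho:N^-H_\ev N^+\to GL(M)$, whose Taylor expansion at the identity is the given action of $D$.

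Therefore $\rho(gg')=\rho(g)\rho(g')$ holds in the formal neighbourhood of $(1,1)$. By irreducibility it holds wherever both sides are defined. A morphism with this property on a dense open subset extends to a homomorphism on $G_\ev$ \cite[Exp.~XVIII, Prop.~2.3]{SGA}. The action of $V$ is $D$-equivariant, and hence $G_\ev$-equivariant.
\end{proof}

\subsection{The Grothendieck ring}
The group $K(G)$ is free on the simple $G$-modules. Since $T$ is central in $H$, we have $K(H)=\bigoplus_{\lambda\in X}K(H)_\lambda$. The \emph{support} $\supp f$ of $f\in K(G)$ is the set of weights at which the restriction of $f$ to $H$ has a nonzero component. In the same way, $K(G_\xi)$ is the direct sum of its levels.

\section{Wall-crossing}\label{sec:wall}

We work with $K$, and explain the changes for $K_+$ and $J$ at the end.

\subsection{Highest weight expansions}
For a nonzero $\xi$-admissible module $L$, let $L^\tp$ be its top level.

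\begin{lemma}\label{lem:hw}
The map $L\mapsto L^\tp$ is a bijection between the isomorphism classes of simple $\xi$-admissible modules and those of simple $G_\xi$-modules. It commutes with $\Pi$. Each weight of $L$ is a weight of $L^\tp$ plus a sum of roots of negative level.
\end{lemma}

\begin{proof}
A simple $G_\xi$-module $M$ lies in a single level. Regard it as a $U^{\geq0}$-module, and form $U\otimes_{U^{\geq0}}M\cong U^-\otimes M$. This module is $\xi$-admissible, with $(G_\xi)_\ev$ acting by conjugation on $U$ and by the given action on $M$. It is generated by its top level $M$, so every proper graded submodule meets $M$ trivially. Hence it has a unique simple graded quotient, and the top level of that quotient is $M$.

Conversely, let $L$ be simple and let $M\subset L^\tp$ be a simple $G_\xi$-submodule. By \eqref{eq:triangular} we have $L=UM=U^-M$. Hence $M=L^\tp$, and $L$ is the quotient just constructed.
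\end{proof}

\begin{lemma}\label{lem:top}
Let $f=\sum a_L[L]$ be a nonzero element of $K(G)$, written in terms of simple modules, and let $\xi$ be regular. The largest level in $\supp f$ equals the largest level occurring in the modules $L$ with $a_L\ne0$. In particular, $K(G)\to K(H)$ is injective.
\end{lemma}

\begin{proof}
Let $d$ be the latter level. The level $d$ part of $f$ is $\sum a_L[L^\tp]$, taken over the $L$ with top level $d$. By Lemma~\ref{lem:hw} these $L^\tp$ are distinct simple $H$-modules, so the sum is nonzero.
\end{proof}

Let $\xi$ be any cocharacter and $f\in K(G_\xi)$. A \emph{$\xi$-expansion} of $f$ is an equality
\[
f=\sum_L a_L[L],\qquad a_L\in\Z,
\]
where $L$ runs over the simple $\xi$-admissible modules. We require that only finitely many $L$ with $a_L\neq0$ have top level above any given integer, and that the equality hold in $K(G_\xi)$ at every level.

By Lemma~\ref{lem:hw} and descending induction on the level, $f$ has exactly one $\xi$-expansion. The top levels of the modules occurring in it do not exceed the top level of $f$.

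\subsection{Comparison of expansions}

\begin{proposition}\label{prop:wall}
Let $\xi$ be a cocharacter. Let $\eta$ be a regular cocharacter such that $\eta(\beta)<0$ for every root $\beta$ with $\xi(\beta)<0$. Then the $\xi$-expansion of any $f\in K(G_\xi)$ is also the $\eta$-expansion of its restriction to $H$.
\end{proposition}

\begin{proof}
Assume $f\neq0$. Replacing $\eta$ by a positive multiple does not change $\eta$-expansions. So we may assume that $\theta=\eta-\xi$ satisfies $\theta(\beta)\le0$ for all roots with $\xi(\beta)<0$. Note that $\theta$ is regular for $G_\xi$. By the last statement of Lemma~\ref{lem:hw}, every simple $\xi$-admissible module is $\eta$-admissible.

Let $f=\sum a_L[L]$ be the $\xi$-expansion, and let $c$ be the maximum of $\theta$ on $\supp f$. We claim that $\theta\le c$ on all weights of every $L$ with $a_L\ne0$. Suppose that this is known for those $L$ whose top $\xi$-level exceeds $d$. Subtract their terms from $f$, and take the part of $\xi$-level $d$. The result is $\sum a_L[L^\tp]$, taken over the $L$ with top level $d$, and $\theta\le c$ on its support. Lemma~\ref{lem:top}, applied to $G_\xi$ and $\theta$, gives $\theta\leq c$ on the weights of each of these $L^\tp$. Lemma~\ref{lem:hw} gives the same bound on the weights of $L$. The claim follows by descending induction.

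Thus a module in the expansion with top $\xi$-level $d$ has top $\eta$-level at most $d+c$. The series therefore satisfies the finiteness condition for $\eta$. It equals $f$ in $K(H)$ weight by weight, so it is the $\eta$-expansion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
The embeddings are given by Lemma~\ref{lem:top}, and $K(G)\subset K(G_\ell)$ by transitivity of restriction. If there are no roots, then $G=H$. Otherwise, let $f\ne0$ lie in every $K(G_\ell)$.

The hyperplanes orthogonal to the roots cut the real span of the cocharacters into chambers. Consider two adjacent chambers, separated by $\ell^\perp$. Their common facet is a rational cone, so its relative interior contains a cocharacter $\xi$. We have $G_\xi=G_\ell$, and hence $f\in K(G_\xi)$. Proposition~\ref{prop:wall} applies to every cocharacter $\eta$ in either chamber. So the $\eta$-expansion of $f$ is the same for all these $\eta$. Any two chambers are joined by a chain of adjacent ones. Hence $f$ has the same expansion $\sum a_L[L]$ for all regular cocharacters.

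Fix a regular $\eta$, and suppose that $a_L\ne0$. The module $L$ is admissible for both $\eta$ and $-\eta$, so it is finite-dimensional. By Lemma~\ref{lem:integrate} it is a $G$-module. Since it occurs in the $(-\eta)$-expansion, all its $\eta$-levels are at least the minimum of $\eta$ on $\supp f$. The finiteness condition for $\eta$ now shows that only finitely many $a_L$ are nonzero. Thus $f\in K(G)$.

The groups $K_+(G)$ and $J(G)$ are direct sums of cyclic groups, indexed by the simple modules up to parity. The summand for $L$ is $\Z$, except that it is $\Z/2$ in $J(G)$ when $L\cong\Pi L$. The bijection of Lemma~\ref{lem:hw} commutes with $\Pi$, so it matches these cyclic groups. The arguments of this section therefore apply with $a_L$ taken in the cyclic group attached to $L$. \qed

\section{Quasireductive supergroups of rank one}\label{sec:rankone}

In this section $G$ is quasireductive, $T$ is maximal, and all roots lie on one line $\ell$. We assume $p\neq2$, except that in Section~\ref{sub:toral} we allow $p=2$ if $V_0=0$.

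The simple modules of weight $\lambda$ over $H=(T,V_0)$ are the simple supermodules over the Clifford algebra of the form $\lambda(x^{[2]})$ on $V_0$. Up to parity there is one, denoted $C(\lambda)$. It has dimension $2^{\lceil r_0(\lambda)/2\rceil}$, and $C(\lambda)\cong\Pi C(\lambda)$ exactly when $r_0(\lambda)$ is odd. Hence
\begin{equation}\label{eq:KH}
K_+(H)=\bigoplus_\lambda 2^{\lceil r_0(\lambda)/2\rceil}\Z e^\lambda,\qquad\text{and}\qquad J(H)=\Z[X]\ \text{ if }V_0=0 .
\end{equation}
If $\mu$ vanishes on all $x^{[2]}$ with $x\in V_0$, then $e^\mu\in K(H)$ denotes the class of the even one-dimensional module of weight $\mu$. By \eqref{eq:jacobi} this applies to every $\mu\in\Z I'_\ell$.

\subsection{The toral case}\label{sub:toral}
Suppose that $G_\ev=T$. Then $[V_\beta,V_\gamma]=0$ unless $\beta+\gamma=0$, so $I_\ell=I'_\ell$ is the set of all roots.

\begin{lemma}\label{lem:toral}
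The numbers $r_\beta(\lambda)$, including $r_0(\lambda)$, depend only on $\lambda+\Z I_\ell$. Up to a factor $\pi$, the classes of the simple $G$-modules are
\[
[C(\lambda)]\prod_{\beta\in I_\ell\cap\ell^+}(1+\pi e^{-\beta})^{r_\beta(\lambda)},\qquad\lambda\in X.
\]
Consequently Theorem~\ref{thm:qr} holds for $G$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a root and $0\neq z\in V_\gamma$. Then $z^{[2]}=0$ for reasons of weight, so \eqref{eq:jacobi} gives $\gamma([z,x])=0$ for all $x\in V$. The $V_\gamma$-component of $x^{[2]}z+[x,z]x=0$ now gives $\gamma(x^{[2]})=0$. Therefore the quadratic form $\lambda(x^{[2]})$ on $V$ depends only on the coset $\Gamma=\lambda+\Z I_\ell$.

A $G$-module with weights in $\Gamma$ is thus the same as a $\Gamma$-graded supermodule over the Clifford algebra of this form. The radical of the form generates a nilpotent graded ideal. Let $\bar V$ be the quotient of $V$ by the radical. The quotient algebra is the tensor product of the Clifford algebra of $\bar V_0$ with the matrix superalgebras $\operatorname{End}\Lambda(\bar V_{-\beta})$, for $\beta\in I_\ell\cap\ell^+$. Its simple graded modules are $C(\mu)\otimes\bigotimes_\beta\Lambda(\bar V_{-\beta})$ with $\mu\in\Gamma$, up to parity. This gives the formula.

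Parts (2) and (3) of Theorem~\ref{thm:qr} follow at once. For part (1), note also that $\dim C(\mu)$ is constant on $\Gamma$ and that the product is a monic polynomial.
\end{proof}

\subsection{The structure of the odd part}\label{sub:structure}
Suppose from now on that $G_\ev\ne T$. Its connected centre $Z$ is a torus that acts trivially on $V$. There is a central isogeny $SL_2\times Z\to G_\ev$ of degree at most $2$, which is an isomorphism on Lie algebras. Modules over $G$ are the modules over this cover with weights in $X$. The conditions in Theorem~\ref{thm:qr} are compatible with the decomposition by cosets of $X$. We may therefore assume that $G_\ev=SL_2\times Z$.

Let $\se,\sh,\sff$ be the standard basis of $\fs=\mathfrak{sl}_2$, let $\omega$ be the fundamental weight, and write $V_m=V_{m\omega}$. Let $L(m)$ be the simple $SL_2$-module of highest weight $m$. Write $[x,y]=b(x,y)+c(x,y)$, with $b(x,y)\in\fs$ and $c(x,y)\in\operatorname{Lie}Z$, and let $\fr$ be the radical of $b$. We have
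\begin{equation}\label{eq:b}
\begin{gathered}
b(x,x)x=0,\qquad b(x,x)z=-2b(x,z)x,\\
b(x,y)z+b(y,z)x+b(z,x)y=0 .
\end{gathered}
\end{equation}

\begin{lemma}[cf.\ \cite{Me,Zu}]\label{lem:structure}
One of the following holds.
\begin{enumerate}
\item[(a)] $b=0$.
\item[(b)] $V=E\oplus V'$ with $E\cong\fs$ and $\fs V'=0$. Moreover $b(E,E)=b(V',V')=0$, and $b(v,x)=\phi(v)x$ for $v\in V'$ and $x\in E$, where $\phi$ is a nonzero invariant linear form.
\item[(c)] $E=V_1\oplus V_{-1}$ equals $\fs V$ and is isomorphic to $L(1)$, and $b(V_1,V_1)\neq0$. All other weights of $V$ are divisible by $p$, and either
\begin{enumerate}
\item[(c1)] $V=E\oplus\fr$, or
\item[(c2)] $p=3$, $V/(E\oplus\fr)\cong L(3)$ and $b(V_3,V_{-3})\neq0$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $b\ne0$. Its values span $\fs$, so $\fs V\neq0$, and $\fs\fr=0$ by \eqref{eq:b}. Call a composition factor of $V$ \emph{active} if $\fs$ acts on it nontrivially. Since $\fs$ is perfect, an active factor exists. We claim that there is exactly one, and that it is $L(1)$ or $L(2)$.

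Suppose first that some $b(x,x)$ is not nilpotent. After conjugating and rescaling $x$, we may assume that $b(x,x)=\sh$. By \eqref{eq:b} we have $\sh x=0$ and $\sh V\subset\fs x$, so $\sh$ has rank at most $2$ on $V$. For $p>0$, Steinberg's theorem says that an active factor is the tensor product of $L(a)$, where $1\le a\le p-1$, with the Frobenius twist of a simple module $M$. For $p=0$ it is $L(a)$ with $a\geq1$, and we put $M=k$. The rank of $\sh$ on this factor is at least $2\dim M$, with equality only if $a\leq2$. This proves the claim in this case.

Suppose next that every $b(x,x)=A(x)\se+B(x)\sh+C(x)\sff$ is nilpotent. The quadratic forms $A,B,C$ are linearly independent and satisfy $B^2+AC=0$. By unique factorization they are multiples of $u^2,uv,v^2$, for independent linear forms $u,v$. So $\fr$ has codimension $2$, and the only active factor is $V/\fr\cong L(1)$.

\emph{The active factor is $L(2)$.} The Casimir element $\sh^2+2\sh+4\sff\se$ acts by $8$ on this factor and by $0$ on the others. Hence $V=E\oplus V'$ with $E\cong\fs$ and $\fs V'=0$. Equivariance gives $b(V',V')=0$, and Schur's lemma gives $\phi$. Let $0\ne x\in E_2$. Then $b(x,x)=0$ by weight, and applying $\sff$ gives $b(x,E_0)=0$. Also $b(x,z)x=0$ for all $z$ by \eqref{eq:b}, which forces $b(x,E_{-2})=0$. As $E$ is simple, $b(E,E)=0$. So $\phi\neq0$, and we are in case (b).

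\emph{The active factor is $L(1)$.} The only weights not divisible by $p$ are $\pm1$, each with multiplicity one. Let $0\neq x\in V_1$, so that $\sh x$ and $\sff x$ are nonzero. If $b(x,x)=0$, then $b(x,z)x=0$ for all weight vectors $z$. This forces $x\in\fr$, contradicting $\fs\fr=0$. So $b(x,x)$ is a nonzero multiple of $\se$, and $\se x=0$ by \eqref{eq:b}. By symmetry $\sff V_{-1}=0$. If $p\mid m$, then $V_{m\pm2}\subset E$. It follows that $\fs V=E$.

If $\fs z=0$, then $b(z,\cdot):V\to\fs$ is a map of $\fs$-modules. It vanishes, because $\fs$ is not a composition factor of $V$ over $\fs$. Thus $\fr=V^\fs$. This space contains every $V_m$ with $p\mid m$, except possibly for $p=3$ and $m=\pm3$. In that case $\fr_3$ and $\fr_{-3}$ are the kernels of $\sff:V_3\to V_1$ and $\se:V_{-3}\to V_{-1}$. By symmetry these maps are both zero or both nonzero. So either (c1) holds or $V/(E\oplus\fr)\cong L(3)$.

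In the latter case take $z\in V_3$ and $z'\in V_{-3}$ outside $\fr$. Then $b(x,x)z'\neq0$, so $b(x,z')$ is a nonzero multiple of $\sff$. Since $b(x,z)=0$, we get $b(z,z')x=-b(z',x)z\ne0$.
\end{proof}

In cases (a) and (b) all nonzero weights of $V$ are isotropic. In case (c) all except $\pm\omega$ are. We have $I'_\ell=I_\ell\setminus\{\pm2\omega\}$ in case (b), and $I'_\ell=I_\ell$ otherwise. In all cases both
\begin{equation}\label{eq:subgroups}
\Bigl(T,\ \bigoplus_{\beta\in I_\ell}V_\beta\Bigr)\qquad\text{and}\qquad
\Bigl(T,\ V_0\oplus\bigoplus_{\beta\in I'_\ell}V_\beta\Bigr)
\end{equation}
are subgroups of $G$. Indeed, on each of these odd spaces either $b$ vanishes or all weights are divisible by $p$.

\subsection{Highest weights of finite-dimensional modules}
Fix a character $\chi$ of $Z$. Let $N$ be the radical of the symmetric form $c_\chi=\chi\circ c$, and put
\[
\bar V=V/N,\qquad\sigma=\frac12\sum_{m>0}m\dim\bar V_m .
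\]
The modules $L(1)$ and, for $p=3$, $L(3)$ carry no nonzero invariant symmetric form. In particular $E\subset N$ in case (c). Call $\chi$ \emph{exceptional} if (c2) holds and $V=N+\fr$.

\begin{proposition}\label{prop:weights}
The number $\sigma$ is an integer, and the following hold.
\begin{enumerate}
\item If $m\omega$ is isotropic, then $r_{m\omega}(\chi+j\omega)=\dim\bar V_m$, unless $\chi$ is exceptional, $m=\pm3$ and $3\nmid j$. In that case it equals $\dim\bar V_3+1$.
\item Let $d\ge\sigma$ be an integer, with $d\ne\sigma+1$ if $\chi$ is exceptional. Then some $G$-module has highest weight $\chi+d\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $SL_2$ is simply connected, its action on $\bar V$ lifts to the spin group. So it acts compatibly on a simple supermodule $M_\chi$ over the Clifford algebra of $\bar V$, in which $xy+yx=c_\chi(x,y)$. The highest weight of $M_\chi$ is $\sigma$, which is therefore an integer. Let $Z$ act on $M_\chi$ by $\chi$. Then $M_\chi$ is a $G$-module whenever the values of $b$ act on it by zero. This holds in case (a). It also holds in case (c), because $\fs\bar V=0$ there.

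Part (1) is clear when $b(V_m,V_{-m})=0$. This covers everything except $m=\pm3$ in case (c2). We now go through the cases.

In case (a), the group $SL_2$ is a quotient of $G$, and we use the modules $M_\chi\otimes L(d-\sigma)$.

In case (b), the subgroup $(G_\ev,E\oplus\ker\phi)$ is of type (a) and has the same $\sigma$. Induction from it to $G$ multiplies characters by $2$.

In case (c1), the supergroup $(SL_2,E)\cong OSp(1|2)$ is a quotient of $G$. We tensor $M_\chi$ with powers of its standard module, which has highest weight $\omega$.

In case (c2), the ideal $\fs\oplus E\subset\fg$ is a $G$-module of highest weight $2\omega$. The Frobenius twist $L(3)$, with $V$ acting by zero, is a $G$-module of highest weight $3\omega$. Tensoring $M_\chi$ with these gives every $d\geq\sigma$ other than $\sigma+1$. For $z\in V_3$ and $z'\in V_{-3}$, write $b(z,z')=b_0(z,z')\sh$. The pairing $b_0$ has rank one, with kernels $\fr_{\pm3}$, and we need the rank of $c_\chi+jb_0$.

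If $\chi$ is exceptional, then $\fr_{\pm3}$ has a complementary line in $V_{\pm3}$ that lies in $N$. The pairing $c_\chi+jb_0$ is block diagonal for these decompositions, and (1) follows.

Suppose that $\chi$ is not exceptional. As $V/(E\oplus\fr)$ is simple, $N\subset E\oplus\fr$. The image $\bar\fr$ of $\fr$ in $\bar V$ therefore has orthogonal complement $\bar\fr^\perp\cong L(3)$. This complement is totally isotropic, so it lies in $\bar\fr$. Let $v\in\bar V_3$ and $v'\in\bar V_{-3}$ span it. Then $b_0(z,z')=\kappa\,c_\chi(z,v')c_\chi(v,z')$ for a scalar $\kappa$, and
\[
(c_\chi+jb_0)(z,z')=c_\chi\bigl(z+j\kappa\,c_\chi(z,v')v,\ z'\bigr).
\]
Since $c_\chi(v,v')=0$, the map $z\mapsto z+j\kappa\,c_\chi(z,v')v$ is invertible on $\bar V_3$. This proves (1).

It remains to obtain $d=\sigma+1$. The subgroup $(G_\ev,E\oplus\fr)$ is of type (c1). For this subgroup $\bar V$ is replaced by $\bar\fr/\bar\fr^\perp$, and hence $\sigma$ by $\sigma-3$. It therefore has a module of highest weight $\chi+(\sigma-2)\omega$. Induction to $G$ adds $3\omega$ to the highest weight.
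\end{proof}

\subsection{The Grothendieck ring in rank one}

\begin{proposition}\label{prop:rankone}
Theorem~\ref{thm:qr} holds for $G$.
\end{proposition}

\begin{proof}
The group $W$ acts on $K(H)$ through conjugation by the normalizer of $T$, and classes of $G$-modules are invariant. The other conditions are necessary by \eqref{eq:KH} and by Lemma~\ref{lem:toral}, applied to the subgroups \eqref{eq:subgroups}.

Conversely, let $f\ne0$ satisfy the conditions in one of the three parts. The conditions hold separately for each character of $Z$. So we may assume that $f$ is supported on $\chi+\Z\omega$. By $W$-invariance, its extreme weights are $\chi\pm d\omega$ for some $d\geq0$.

It suffices to show that $d$ satisfies the hypothesis of Proposition~\ref{prop:weights}(2). Indeed, there is then a simple $G$-module $L$ of highest weight $\lambda=\chi+d\omega$. Its top weight space is $C(\lambda)$ up to parity, by Lemma~\ref{lem:hw}. Subtracting a $\Z[\pi]$-multiple of $[L]$ from $f$ removes the top term, and we conclude by induction on $d$.

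Put $q=e^\omega$. We first treat all situations other than part (3) in case (b). By Proposition~\ref{prop:weights}(1), the element $f$ is divisible by
\[
S=\prod_{m>0}(1+\pi q^{-m})^{\dim\bar V_m}.
\]
The extreme coefficients of $S$ are units, and its extreme exponents differ by $2\sigma$. Hence $d\geq\sigma$.

Suppose that $\chi$ is exceptional and $d=\sigma+1$. Then $S$ is a polynomial in $q^{-3}$, the integer $\sigma$ is divisible by $3$, and $f/S$ involves only the exponents $\sigma-1,\sigma,\sigma+1$. The part of $f$ on $\chi+d\omega+3\Z\omega$ is therefore $S$ times a nonzero term of a single weight. But this part must be divisible by $S(1+\pi q^{-3})$, a contradiction.

Now consider part (3) in case (b). Since $E=\fs E$ and $\fs V'=0$, the decomposition $V=E\oplus V'$ is orthogonal for $c_\chi$. So $\bar V=\bar E\oplus\bar V'$, where $\bar E$ is $0$ or $E$. Define $S'$ and $\sigma'$ like $S$ and $\sigma$, but using $\bar V'$. Then $\sigma'=\sigma-\dim\bar E_2$ is divisible by $p$. The element $f$ is divisible by $S'$, so $d\geq\sigma'$.

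Suppose that $d<\sigma$. Then $\bar E=E$, $d=\sigma'$, and $f=q^{\sigma'}S'a$ with $0\neq a\in K(H)_\chi$. The character of $f$ is divisible by $S|_{\pi=1}$, so it vanishes. Hence $a$ is a multiple of $[C(\chi)]-[\Pi C(\chi)]$, and $\dim\bar V_0$ is even.

Let $s\in SL_2$ represent the reflection, and put $r=\sum_{m>0}\dim\bar V'_m$. The isometry $s$ has determinant $1$ on $\bar V$. For $m>0$ it exchanges the isotropic spaces $\bar V_{\pm m}$, so it has determinant $(-1)^{\dim\bar V_m}$ on their sum. Its determinant on $\bar V_0$ is therefore $(-1)^{r+1}$. The volume element of the Clifford algebra of $\bar V_0$ acts on $C(\chi)$ as a nonzero multiple of the parity operator, and $s$ multiplies it by this determinant. Hence $s(a)=\pi^{r+1}a$.

On the other hand, $s(q^{\sigma'}S')=\pi^rq^{\sigma'}S'$. Thus $s(f)=\pi f=-f$. Since $K(H)$ is torsion-free, this contradicts the invariance of $f$. So $d\geq\sigma$.
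\end{proof}

\section{Grothendieck rings of quasireductive supergroups}\label{sec:rings}

\subsection{Proof of Theorem~\ref{thm:P}}
For $P(n)$ we have $G_\ev=GL_n$. The space $V$ consists of pairs $(B,C)$ of $n\times n$ matrices, with $B$ symmetric and $C$ alternating. The structure maps are
\[
g(B,C)=(gBg^t,(g^t)^{-1}Cg^{-1}),\qquad (B,C)^{[2]}=BC.
\]
For $p=2$ we take this as the definition of $P(n)$.

Let $T$ be the diagonal torus and $x_i=e^{\varepsilon_i}$. Then $V_0=0$, so $J(H)=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. The roots lie on three kinds of lines.

On the line through $\varepsilon_i-\varepsilon_j$ we have $G_\ell=GL_2\times GL_1^{n-2}$. So $J(G_\ell)$ consists of the Laurent polynomials symmetric in $x_i$ and $x_j$.

On the line through $\varepsilon_i$ the only root is $2\varepsilon_i$. By Lemma~\ref{lem:toral}, $J(G_\ell)=J(H)$.

On the line through $\beta=\varepsilon_i+\varepsilon_j$, where $i<j$, the roots are $\pm\beta$. Their root spaces are spanned by $B=E_{ij}+E_{ji}$ and $C=E_{ij}-E_{ji}$, whose bracket is $E_{jj}-E_{ii}$. Thus $r_\beta(\lambda)$ is $0$ if $p\mid\lambda_i-\lambda_j$, and $1$ otherwise. By Lemma~\ref{lem:toral}, $f\in J(G_\ell)$ if and only if the coefficients of $f$ sum to zero on every coset $\lambda+\Z\beta$ with $p\nmid\lambda_i-\lambda_j$. That sum is the coefficient of $t^{\lambda_i-\lambda_j}\prod_{l\ne i,j}x_l^{\lambda_l}$ in $f|_{x_i=x_j^{-1}=t}$.

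The intersection of these rings is $J_{n,p}$, and Theorem~\ref{thm:general} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:qr}}
Each $G_\ell$ is quasireductive, and its roots lie on $\ell$. It has the same $H$, $I_\ell$, $I'_\ell$, $r_0$ and $r_\beta$ (for $\beta\in\ell$) as $G$. Theorem~\ref{thm:qr} holds for $G_\ell$ by Lemma~\ref{lem:toral} and Proposition~\ref{prop:rankone}. The Weyl groups of the $G_\ell$ generate $W$. The result now follows from Theorem~\ref{thm:general} and \eqref{eq:KH}. \qed

\subsection{The Grothendieck rings of $GL(m|n)$, $SOSp(M|2n)$ and $Q(n)$}
We use the standard coordinates $x_i=e^{\varepsilon_i}$ and $y_j=e^{\delta_j}$ on the diagonal tori.

\begin{corollary}
Let $p\ne2$.
\begin{enumerate}
\item Let $G$ be $GL(m|n)$ or $SOSp(M|2n)$, with $m,n\geq1$ and $M\geq2$. Then $J(G)$ consists of the $W$-invariant Laurent polynomials $f$ such that every exponent of $t$ in $f|_{x_1=y_1=t}$ is divisible by $p$.
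\item For $n\geq2$, the ring $K_+(Q(n))$ consists of the symmetric Laurent polynomials $f$ with the following two properties. Every exponent of $t$ in $f|_{x_1=-x_2=t}$ is divisible by $p$. The coefficient of $x^\lambda$ is a multiple of $2^{\lceil h(\lambda)/2\rceil}$, where $h(\lambda)=\#\{i:p\nmid\lambda_i\}$.
\item The ring $K(Q(n))$ consists of the elements of $K(H)^{S_n}$ whose character is as in (2).
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the spaces $V_\beta$ with $\beta\ne0$ have dimension at most one. Up to sign, the isotropic roots form a single $W$-orbit.

In (1) we have $V_0=0$, and we take $\beta=\varepsilon_1-\delta_1$. For $\lambda=\sum a_i\varepsilon_i+\sum b_j\delta_j$, the rank $r_\beta(\lambda)$ is $1$ exactly when $p\nmid a_1+b_1$.

For $Q(n)$ we take $\beta=\varepsilon_1-\varepsilon_2$. The rank $r_\beta(\lambda)$ is $1$ exactly when $p\nmid\lambda_1+\lambda_2$. Moreover $r_0(\lambda)=h(\lambda)$, and every $I'_\ell$ is empty.

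As in the proof of Theorem~\ref{thm:P}, the divisibility conditions of Theorem~\ref{thm:qr} become the stated conditions on the exponents of $t$.
\end{proof}

\begin{remark}
For $\mathfrak{psl}(2|2)$ the odd root spaces have dimension two, and $r_\beta(\lambda)$ is $0$ or $2$. Theorem~\ref{thm:qr} then requires divisibility by $(1-e^{-\beta})^2$. This accounts for the exceptional behaviour of this superalgebra in \cite{SV} and \cite{Go}.
\end{remark}

\end{document}
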